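# Freezing the transport operator: a short proof of the Nigsch–Vickers theorem on generalised tensor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nigsch and Vickers construct a differential algebra of generalised tensor fields. It contains the smooth tensor fields as a subalgebra and the tensor distributions as a subspace, compatibly with Lie derivatives. We give a short, self-contained proof. One lemma, proved with Baire's theorem and the chain rule, replaces the theory of topological tensor products. The same lemma proves their compatibility theorem for Geroch–Traschen curvature for exactly those classes of smoothing kernels for which it is true.

## 1. Introduction

**Previous results.** Grosser, Kunzinger, Steinbauer and Vickers [GKSV] used transport operators to build a diffeomorphism invariant algebra of generalised tensor fields. It has no covariant derivative. Nigsch [N1] obtained a different algebra, which has one, by taking smoothing operators on vector bundles as parameters and imposing the required estimates on them as axioms.

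The main theorem of Nigsch and Vickers [NV, Theorem 17] concerns the algebra whose parameters are a transport operator and a *scalar* smoothing kernel. Here the estimates for tensors must be deduced from those for scalars. One must also show that embedded distributions depend smoothly on the parameters. For these steps [NV] refers to [N2, N3]. The treatment there is built on a topological isomorphism
$$L(\mathcal D'(M,E),\Gamma(M,E))\cong\Gamma(M\times M,E\boxtimes E^*)\otimes_{C^\infty(M\times M)}L(\mathcal D'(M),C^\infty(M)).$$
Its proof uses Schwartz's ε-product, nuclearity and hypocontinuous tensor products of locally convex modules. I know of no simpler earlier proof.

The other theorem of that paper [NV, Theorem 36] says that the generalised curvature of a continuous Geroch–Traschen metric is associated to its distributional curvature. Its proof is a reference to the convolution estimates of Steinbauer and Vickers [SV].

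**What is new.**

1. Sections 3 and 4 prove the main theorem in full, using no result from the theory of Colombeau algebras. If the first argument of the transport operator is frozen, tensor smoothing becomes scalar smoothing. All estimates then follow by restricting to the diagonal. Smoothness in the parameters is checked directly on curves.
2. Section 5 proves the curvature theorem by the same device, under a condition on the scalar kernels which the usual kernels satisfy. We show that the condition is necessary, and that the four axioms for delta nets do not imply it.

Freezing a variable and the Baire argument for uniform boundedness are classical devices. The formal computation in Step 5 below follows [NV].

## 2. Definitions and statement

Let $M$ be a second countable smooth $n$-manifold. Nets are indexed by $\varepsilon\in(0,1]$, and asymptotics refer to $\varepsilon\to0$. A net of smooth tensor fields is *moderate* if, on each compact set, each derivative is $O(\varepsilon^{-N})$ for some $N$. It is *negligible* if these derivatives are $O(\varepsilon^N)$ for every $N$.

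**Kernels.** A *smoothing kernel* $\Phi\in\mathrm{SK}$ is a smooth map $x\mapsto\Phi_x$ from $M$ to the space of smooth compactly supported densities. It acts on distributions by $(\Phi u)(x)=\langle u,\Phi_x\rangle$. A net of kernels has *weight* $c\in\{0,1\}$ if:

- **(K1)** $\operatorname{supp}\Phi_{\varepsilon,x}$ shrinks to $x$, locally uniformly in $x$;
- **(K2)** $\Phi_\varepsilon f-cf$ is negligible for each $f\in C^\infty(M)$;
- **(K3)** $\Phi_\varepsilon u$ is moderate for each $u\in\mathcal D'(M)$;
- **(K4)** $\Phi_\varepsilon u\to cu$ in $\mathcal D'(M)$ for each $u\in\mathcal D'(M)$.

Nets of weight 1 are the *delta nets* of [NV1]. That paper formulates (K2)–(K4) uniformly on bounded sets of $f$ and $u$. Our proofs apply to either formulation: we use only the pointwise conditions, and the nets we construct satisfy or inherit the uniform ones.

**Transport operators.** A *transport operator* $A\in\mathrm{TO}$ is a smooth family of linear maps $A(x,y):T_yM\to T_xM$. A net of them has *weight* $c$ if $A_\varepsilon(x,x)=c\,\mathrm{id}$ and each derivative of $A_\varepsilon$ is $O(1)$ near each point of the diagonal. Nets of weight 1 are the *admissible nets* of [NV].

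**The algebra.** Put $P=\mathrm{TO}\times\mathrm{SK}$. A net in $P$ is a *test net* if both components have weight 1, and a *direction* if both have weight 0. Let $\mathcal T^r_s$ be the space of smooth $(r,s)$ tensor fields. A smooth map $R:P\to\mathcal T^r_s$ is *moderate* (*negligible*) if the net
$$d^kR(p_\varepsilon)(h_{1,\varepsilon},\dots,h_{k,\varepsilon})$$
is moderate (negligible) for all $k\ge0$, all test nets $p$ and all directions $h_i$. Splitting each direction into its two components gives the equivalent formulation with partial differentials used in [NV].

Let $\mathcal G^r_s$ be the quotient of the moderate maps by the negligible maps, and let $\mathcal G=\bigoplus_{r,s}\mathcal G^r_s$. Tensor products and contractions are taken at fixed $p\in P$.

**Embeddings.** For $p=(A,\Phi)$ put
$$\Psi(p)(x,y)=A(x,y)^{\otimes r}\otimes\big(A(y,x)^{t}\big)^{\otimes s}\;\Phi_x(y).\tag{1}$$
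This is a density in $y$ whose values map $(r,s)$ tensors at $y$ to $(r,s)$ tensors at $x$. For a tensor distribution $T$ and a smooth tensor field $S$, define
$$\iota(T)(p)(x)=\langle T,\Psi(p)(x,\cdot)\rangle,\qquad \sigma(S)(p)=S.$$

**Lie derivatives.** Let $X$ be a smooth vector field. Write $L^x_X$ and $L^y_X$ for the Lie derivatives of a two-point object in its two variables. Then $\Lambda=L^x_X+L^y_X$ is a continuous linear operator on $P$. Define
$$(\hat L_XR)(p)=L_X(R(p))-dR(p)(\Lambda p).\tag{2}$$

**Theorem A** ([NV, Theorem 17]).

- (a) $\mathcal G$ is an associative algebra under $\otimes$, and each $\hat L_X$ is a derivation of it.
- (b) $\mathcal G$ is closed under contraction.
- (c) $\sigma$ embeds the smooth tensor fields as a subalgebra.
- (d) $\iota:\mathcal D'^r_s\to\mathcal G^r_s$ is linear and injective, and equals $\sigma$ on smooth tensor fields.
- (e) $\hat L_X\iota=\iota L_X$ and $\hat L_X\sigma=\sigma L_X$.

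Part (d) of [NV] contains the words "as a $C^\infty(M)$-module", whereas its introduction says "as linear subspaces". The image of $\iota$ inherits the module structure of $\mathcal D'^r_s$ by injectivity. The words cannot mean $\iota(fT)=\sigma(f)\iota(T)$. On $\mathbb R$, that would give Schwartz's classical contradiction $\iota(\delta)=\iota(\delta)\,\sigma(x)\,\iota(\mathrm{pv}\,\tfrac1x)=0$.

We use the following textbook facts.

- **(F1)** Smoothness is meant in the sense of [KM]: a map is smooth if it takes smooth curves to smooth curves. Differentials are iterated directional derivatives and obey the chain and product rules. Smooth curves in $C^\infty(M,E)$ are the same as smooth maps $\mathbb R\times M\to E$, and likewise for sections of bundles.
- **(F2)** A bounded set of test densities has a common compact support. Suppose $\varphi(t,y)$ is smooth and its $y$-support stays in a compact set, locally uniformly in $t\in\mathbb R^k$. Then $\langle u,\varphi(t,\cdot)\rangle$ is smooth in $t$ and may be differentiated under the pairing [H, Theorem 2.1.3].

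## 3. The freezing lemma

**Lemma 1.** Let $\Phi_\varepsilon$ have weight $c$, let $U$ be a chart, and let $u\in\mathcal D'(U)$. Suppose each derivative of $a_\varepsilon\in C^\infty(U\times U)$ is $O(1)$ near each point of the diagonal. Put
$$v_\varepsilon(x)=\langle u,\,a_\varepsilon(x,\cdot)\,\Phi_{\varepsilon,x}\rangle,$$
which by (K1) is defined on each compact subset of $U$ for small $\varepsilon$. Then $v_\varepsilon$ is moderate. If $u$ is smooth, then $v_\varepsilon(x)-c\,a_\varepsilon(x,x)u(x)$ is negligible.

*Proof.* Fix $l\in\mathbb N$, a point $x_0\in U$, and a closed cube $K\subset U$ centred at $x_0$. It suffices to estimate derivatives of order at most $l$ near $x_0$.

Let $\mathcal D_K$ be the Fréchet space of smooth functions supported in $K$. The sets
$$V_j=\{b\in\mathcal D_K:\ \|\Phi_\varepsilon(bu)\|_{C^l(K)}\le\varepsilon^{-j}\text{ for all }\varepsilon\le1/j\}$$
are closed, convex and symmetric. By (K3) they cover $\mathcal D_K$. By Baire's theorem, some $V_j$ is a neighbourhood of 0. Hence, for some $C$ and $m$,
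$$\|\Phi_\varepsilon(bu)\|_{C^l(K)}\le C\varepsilon^{-j}\|b\|_{C^m}\qquad(b\in\mathcal D_K,\ \varepsilon\le1/j).\tag{3}$$

Choose $\chi\in\mathcal D_K$ equal to 1 near $x_0$. Take its support so small that the derivatives of $a_\varepsilon$ of order at most $l+m$ are $O(1)$ on $(\operatorname{supp}\chi)^2$. Now freeze the first variable of $a_\varepsilon$:
$$F_\varepsilon(z,x)=\Phi_\varepsilon\big(\chi\,a_\varepsilon(z,\cdot)\,u\big)(x).$$
By (F2), $F_\varepsilon$ is smooth, and its $z$-derivatives fall only on $a_\varepsilon$. Apply (3) to $b=\chi\,\partial_z^\alpha a_\varepsilon(z,\cdot)$. This shows that all derivatives of $F_\varepsilon$ of order at most $l$ are $O(\varepsilon^{-j})$ near $(x_0,x_0)$. By (K1), $v_\varepsilon(x)=F_\varepsilon(x,x)$ near $x_0$ for small $\varepsilon$. The chain rule gives the first claim.

For the second claim, fix any $N$. Repeat the argument with $\Phi_\varepsilon-c$ in place of $\Phi_\varepsilon$, with $\varepsilon^N$ in place of $\varepsilon^{-j}$, and with (K2) in place of (K3). ∎

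## 4. Proof of Theorem A

**Step 0. Test nets exist.** Choose a locally finite family of smooth functions $\chi_i$, compactly supported in charts, with $\sum\chi_i^2=1$. Let $I_i$ be the identity matrix in the $i$th chart. The constant net
$$A(x,y)=\sum_i\chi_i(x)\chi_i(y)I_i$$
has weight 1. Given a chart about a point $x_0$, we can take it as the first chart, with $\chi_1=1$ near $x_0$. Then $A$ is the identity matrix near $(x_0,x_0)$, and we call it *flat at $x_0$*.

For kernels we use the standard mollifier (see [SV, §2.3]). Let $\rho$ be a Schwartz function with integral 1 and all higher moments zero. Let $\theta\in C_c^\infty(\mathbb R^n)$ equal 1 near 0. Put
$$\rho_\varepsilon(z)=\theta(z/\sqrt\varepsilon)\,\varepsilon^{-n}\rho(z/\varepsilon),\qquad \Phi_\varepsilon u=\sum_i\chi_i\cdot\big(\rho_\varepsilon*(\chi_iu)\big).\tag{4}$$
The supports of $\rho_\varepsilon$ shrink and its derivatives are moderate, which gives (K1) and (K3). Its moments differ negligibly from those of $\delta$, and $\int|z|^N|\rho_\varepsilon|=O(\varepsilon^N)$. Taylor's formula therefore gives (K2). Moving the convolution onto the test density gives (K4).

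**Step 1. $\iota(T)$ is smooth.** Let $p_t=(A_t,\Phi_t)$ be a smooth curve in $P$. By (F1), $\Psi(p_t)(x,y)$ is smooth in $(t,x,y)$. The smooth map $(t,x)\mapsto\Phi_{t,x}$ takes compact sets to bounded sets, so the $y$-supports are locally uniformly compact. By (F2), $\iota(T)(p_t)(x)$ is smooth in $(t,x)$. Thus $\iota(T)$ takes smooth curves to smooth curves. Also by (F2), its differentials are obtained by pairing $T$ with those of $\Psi$.

**Step 2. Part (d).** The expression (1) is a product of $r+s+1$ factors, each linear in $p$. So $d^k\Psi(p)(h_1,\dots,h_k)$ is a finite sum of such products, in which $k$ factors come from the $h_i$ and the others from $p$. In a chart, each component of
$$d^k\iota(T)(p_\varepsilon)(h_{1,\varepsilon},\dots,h_{k,\varepsilon})$$
is therefore a finite sum of nets $v_\varepsilon$ as in Lemma 1. Here $u$ is a component of $T$, and $a_\varepsilon$ is a product of components of transport operators. Hence $\iota(T)$ is moderate.

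Now let $T$ be smooth. For $k=0$, the terms $c\,a_\varepsilon(x,x)u(x)$ add up to $T$. For $k\ge1$ they all vanish, because some factor has weight 0. By Lemma 1, $\iota(T)-\sigma(T)$ is negligible.

Finally, suppose $\iota(T)$ is negligible, and take $A$ flat at $x_0$. Near $x_0$ and for small $\varepsilon$, $\iota(T)(A,\Phi_\varepsilon)$ is the componentwise smoothing of $T$. It tends to 0 by assumption and to $T$ by (K4). So $T=0$ near every point.

**Step 3. Products and contractions.** By the product rule, a tensor product of moderate maps is moderate, and it is negligible if either factor is. Contraction commutes with $d^k$, so it preserves both classes. Both operations thus pass to $\mathcal G$. Associativity and multiplicativity of $\sigma$ hold at each $p$. Constant maps are moderate, and by Step 0 a negligible constant map is zero. This proves (b), (c) and the first half of (a).

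**Step 4. Lie derivatives act on $\mathcal G$.** We have
$$(\Lambda A)(x,x)=L_X\big(A(x,x)\big),\qquad \Lambda\Phi=L_X\circ\Phi-\Phi\circ L_X=[L_X,\Phi-c].$$
Now $L_X(c\,\mathrm{id})=0$, and $L_X$ is local and continuous on $C^\infty$ and on $\mathcal D'$. Hence $\Lambda$ takes both test nets and directions to directions. Differentiating (2) gives
$$\begin{aligned}d^k(\hat L_XR)(p)(h_1,\dots,h_k)={}&L_X\big(d^kR(p)(h_1,\dots,h_k)\big)-d^{k+1}R(p)(\Lambda p,h_1,\dots,h_k)\\&-\sum_id^kR(p)(h_1,\dots,\Lambda h_i,\dots,h_k).\end{aligned}$$
So $\hat L_X$ preserves moderateness and negligibility. Each of the two terms in (2) is a derivation in $R$. This completes (a).

**Step 5. Part (e).** For $\sigma$ this is clear, since $d\sigma(S)=0$. The operator $L^x_X+L^y_X$ obeys the product rule and commutes with exchanging $x$ and $y$. By (1), therefore, $d\Psi(p)(\Lambda p)=(L^x_X+L^y_X)\Psi(p)$. Hence
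$$\hat L_X\iota(T)=\langle T,L^x_X\Psi\rangle-\langle T,(L^x_X+L^y_X)\Psi\rangle=\langle L_XT,\Psi\rangle=\iota(L_XT).$$
This proves Theorem A. ∎

## 5. The curvature theorem

### 5.1 Statement

Let $\mathcal A$ be any nonempty class of delta nets. Define $\mathcal G_{\mathcal A}$ as above, but allow only test nets whose kernels belong to $\mathcal A$. The directions are unchanged. The proof of Theorem A applies word for word to $\mathcal G_{\mathcal A}$. Write $R\approx T$ if $R(p_\varepsilon)\to T$ in $\mathcal D'$ for all these test nets.

A *generalised metric* is a symmetric element $\tilde g$ of type $(0,2)$ which has an inverse $h$ of type $(2,0)$. This is equivalent to the requirement in [NV] that $Y\mapsto\tilde g(Y,\cdot)$ be bijective. Indeed, given bijectivity, write $\mathrm{id}=\sum E_k\otimes\eta^k$ with finitely many smooth fields, solve $\tilde g(Y_k,\cdot)=\eta^k$, and put $h=\sum E_k\otimes Y_k$.

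The curvature $\operatorname{Riem}[\tilde g]$ is given by the classical formula in $\tilde g$, $h$ and their $x$-derivatives at fixed $p$. Along a test net, put $g_\varepsilon=\tilde g(p_\varepsilon)$. Then $h(p_\varepsilon)g_\varepsilon-\mathrm{id}$ is negligible. So on each compact set $g_\varepsilon$ is eventually nondegenerate, and $\operatorname{Riem}[\tilde g](p_\varepsilon)$ differs negligibly from the classical curvature $\operatorname{Riem}[g_\varepsilon]$.

Let $W=C^0\cap H^1_{\rm loc}$, with the topology of locally uniform and local $H^1$ convergence. A *continuous Geroch–Traschen metric* is a nondegenerate metric, of any signature, with components in $W$. Consider the following condition on a delta net:
$$\Phi_\varepsilon f\to f\ \text{ in }W\qquad\text{for every scalar }f\in W.\tag{W}$$

**Theorem B.** If every net in $\mathcal A$ satisfies (W), then for every continuous Geroch–Traschen metric $g$, the element $\iota(g)$ is a generalised metric and
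$$\operatorname{Riem}[\iota(g)]\approx\operatorname{Riem}[g].$$
Conversely, if $n\ge2$ and this conclusion holds for all such $g$, then every net in $\mathcal A$ satisfies (W).

**The usual kernels satisfy (W).** In a chart, write $\Phi_{\varepsilon,x}=k_\varepsilon(x,y)\,dy$. Suppose that on compact sets
$$\sup_x\int|\kappa|\,dy+\sup_y\int|\kappa|\,dx=O(1)\quad\text{for }\kappa=k_\varepsilon\text{ and }\kappa=(\partial_{x_i}+\partial_{y_i})k_\varepsilon.$$
Integration by parts gives
$$\partial_i\Phi_\varepsilon f=\Phi_\varepsilon\partial_if+\int f(y)\,(\partial_{x_i}+\partial_{y_i})k_\varepsilon\,dy.$$
By (K1) and Schur's test, $\Phi_\varepsilon$ obeys local bounds on $W$ that are uniform for small $\varepsilon$. Smooth functions are dense in $W$, so (K2) implies (W). This covers convolution with any $L^1$-bounded delta net, as in [SV]. Applying the bounds term by term, it also covers (4).

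### 5.2 Sufficiency

**Lemma 2.** If (W) holds and $T$ has components in $W$, then $\iota(T)(p_\varepsilon)\to T$ in $W$.

*Proof.* In the notation of Lemma 1, with $u\in W$, we must show that $v_\varepsilon-a_\varepsilon(x,x)u\to0$ in $W$. Let $q$ be the norm of $C^0\cap H^1$ on $K$.

By (W), $q((\Phi_\varepsilon-1)(bu))\to0$ for each $b\in\mathcal D_K$. The Baire argument, with 1 in place of $\varepsilon^{-j}$, bounds this quantity by $C\|b\|_{C^m}$ for small $\varepsilon$. By Arzelà–Ascoli, the $C^{m+1}$ unit ball of $\mathcal D_K$ is totally bounded in $C^m$. So the convergence is uniform on that ball.

Choose $\chi$ as before, now controlling $m+n+2$ derivatives of $a_\varepsilon$, and put
$$F_\varepsilon(z,x)=(\Phi_\varepsilon-1)\big(\chi\,a_\varepsilon(z,\cdot)\,u\big)(x).$$
On a small cube $Q$ about $x_0$ we then have
$$\sup_{z\in Q}q\big(\partial_z^\alpha F_\varepsilon(z,\cdot)\big)\to0\qquad(|\alpha|\le n+1).\tag{5}$$
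In particular $F_\varepsilon(x,x)\to0$ uniformly on $Q$.

The function $F_\varepsilon$ is a smooth function minus a smooth multiple of $u(x)$. So the $i$th derivative of $F_\varepsilon(x,x)$ is $D_\varepsilon(x,x)$, where $D_\varepsilon=(\partial_{z_i}+\partial_{x_i})F_\varepsilon$. The fundamental theorem of calculus in $z_1,\dots,z_n$ gives, for almost every $x\in Q$,
$$|D_\varepsilon(x,x)|^2\le C\sum_{|\alpha|\le n}\int_Q|\partial_z^\alpha D_\varepsilon(z,x)|^2\,dz.$$
Integrate over $x\in Q$ and use (5). ∎

Thus $g_\varepsilon=\iota(g)(p_\varepsilon)$ tends to $g$ in $W$.

To invert $\iota(g)$, note that the graph of $g$ is closed in $S^2T^*M$ and consists of nondegenerate forms. Multiplying matrix inversion by a cutoff gives a smooth fibre-preserving map $J:S^2T^*M\to S^2TM$ that equals inversion on an open neighbourhood of this graph. Put $h(p)=J\circ\iota(g)(p)$, which is smooth in $p$ by (F1).

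Over a compact set, $g_\varepsilon$ eventually lies in a fixed compact part of that neighbourhood. By the chain rule, $h$ is moderate, and $h\,\iota(g)-\mathrm{id}$ eventually vanishes there with all its differentials. So $\iota(g)$ is a generalised metric.

We finish with the stability argument of [GT] (see also [LM, Theorem 4.6]). We have $g_\varepsilon^{-1}\to g^{-1}$ locally uniformly and $\partial g_\varepsilon\to\partial g$ in $L^2_{\rm loc}$. So the Christoffel symbols converge in $L^2_{\rm loc}$. In
$$R^a{}_{bcd}=\partial_c\Gamma^a_{db}-\partial_d\Gamma^a_{cb}+\Gamma^a_{ce}\Gamma^e_{db}-\Gamma^a_{de}\Gamma^e_{cb},$$
the linear terms converge in $\mathcal D'$ and the quadratic terms converge in $L^1_{\rm loc}$. This proves the first half of Theorem B. ∎

### 5.3 Necessity

Fix a net in $\mathcal A$, a function $f\in W$, a point $x_0$, and a transport operator flat at $x_0$. Given an index $j$ and $G\in W$ with $G(x_0)>0$, a partition of unity gives a Riemannian metric $g$ of class $W$ with
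$$g=\sum_{i\ne j}dx_i^2+G\,dx_j^2\quad\text{near }x_0.$$
Near $x_0$ the smoothed metric is
$$g_\varepsilon=(\Phi_\varepsilon1)\sum_{i\ne j}dx_i^2+G_\varepsilon\,dx_j^2,\qquad G_\varepsilon=\Phi_\varepsilon G,$$
and $\Phi_\varepsilon1-1$ is negligible.

*Uniform convergence.* Take $G=\tau\pm(f-f(x_0))$ with $\tau>0$. On a small ball about $x_0$, nondegeneracy shows that $G_\varepsilon$ eventually has no zero. By (K4) it is then positive there. Using both signs,
$$|\Phi_\varepsilon f-f(x_0)\Phi_\varepsilon1|<\tau\,\Phi_\varepsilon1$$
near $x_0$ for small $\varepsilon$. Since $\tau$ and $x_0$ are arbitrary, $\Phi_\varepsilon f\to f$ locally uniformly.

*Convergence of derivatives.* Take $G=1+f-f(x_0)$. Put $w=\frac12\log G$ and $w_\varepsilon=\frac12\log G_\varepsilon$, so that $w_\varepsilon\to w$ uniformly near $x_0$. For $i\ne j$, without summation, $\Gamma^e_{ii}=0$ and $\Gamma^e_{ij}=\delta^e_j\,\partial_iw$. Hence
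$$R^j{}_{iji}=-\partial_i^2w-(\partial_iw)^2.\tag{6}$$
The same formula holds for $g_\varepsilon$ and $w_\varepsilon$, up to a negligible net. Convergence of the curvature therefore forces $(\partial_iw_\varepsilon)^2\to(\partial_iw)^2$ in $\mathcal D'$.

For any test function $\varphi$ supported near $x_0$, the net $\varphi\,\partial_iw_\varepsilon$ thus tends to $\varphi\,\partial_iw$ in $\mathcal D'$, with convergence of the $L^2$ norms. So it converges in $L^2$. As $n\ge2$, every $i$ can be treated in this way. Hence $G_\varepsilon=e^{2w_\varepsilon}\to G$ in $H^1$ near $x_0$. This proves (W) and completes the proof of Theorem B. ∎

### 5.4 Condition (W) is not automatic

The following example uses the familiar backreaction of high-frequency waves [B]. On $\mathbb R^2$, take the identity matrix as transport operator, and take the flat Lipschitz metric
$$g=\pm dx_1^2+G\,dx_2^2,\qquad G=1+|x_2|.$$
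Formula (6) holds for either sign.

The Fourier transform of $|y_2|$ is not supported at the origin. So there is a real Schwartz function $\psi$ with all moments zero and $\int|y_2|\psi=1$. Define $\psi_\varepsilon$ from $\psi$ as $\rho_\varepsilon$ was defined from $\rho$ in (4), and put
$$H_\varepsilon u=\langle u,\psi_\varepsilon\rangle\,\beta_\varepsilon,\qquad\beta_\varepsilon(x)=\varepsilon\,\theta(x/\varepsilon)\sin(x_1/\varepsilon^4).$$

This net has weight 0. Conditions (K1) and (K3) are clear, and (K2) follows from the vanishing moments. Condition (K4) holds because $\int\beta_\varepsilon\varphi$ is negligible for smooth $\varphi$, by repeated integration by parts. So $\Phi_\varepsilon u=\rho_\varepsilon*u+H_\varepsilon u$ defines a delta net.

Since $\langle G,\psi_\varepsilon\rangle-\varepsilon$ is negligible, $G_\varepsilon\to G$ locally uniformly, while $\|\partial_1G_\varepsilon\|_{L^2}\asymp\varepsilon^{-1}$. By (6),
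$$\int\varphi\,R^2{}_{121}[g_\varepsilon]\to-\infty$$
for every test function $\varphi$ with $\varphi(0)>0$, although $\operatorname{Riem}[g]=0$.

Thus [NV, Theorem 36] is false if association is tested on all nets satisfying (K1)–(K4). Requiring $\int|\Phi_{\varepsilon,x}|$ to be bounded, or to tend to 1, does not exclude this perturbation, since $\int|H_{\varepsilon,x}|=O(\varepsilon)$. The "local form of the smoothing kernel" invoked in the proof in [NV] must therefore be read as an additional hypothesis. By Theorem B, (W) is the weakest such hypothesis.

## References

- [B] G. A. Burnett, *The high-frequency limit in general relativity*, J. Math. Phys. 30 (1989), 90–96.
- [GKSV] M. Grosser, M. Kunzinger, R. Steinbauer, J. A. Vickers, *A global theory of algebras of generalized functions II: tensor distributions*, New York J. Math. 18 (2012), 139–199.
- [GT] R. Geroch, J. Traschen, *Strings and other distributional sources in general relativity*, Phys. Rev. D 36 (1987), 1017–1031.
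- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
- [KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.
- [LM] P. G. LeFloch, C. Mardare, *Definition and stability of Lorentzian manifolds with distributional curvature*, arXiv:0712.0122.
- [N1] E. A. Nigsch, *Nonlinear generalized sections of vector bundles*, arXiv:1409.2962.
- [N2] E. A. Nigsch, *On regularization of vector distributions on manifolds*, arXiv:1504.02237.
- [N3] E. A. Nigsch, *Spacetimes with distributional semi-Riemannian metrics and their curvature*, arXiv:1902.06470.
- [NV] E. A. Nigsch, J. A. Vickers, *A nonlinear theory of distributional geometry*, arXiv:1910.03426.
- [NV1] E. A. Nigsch, J. A. Vickers, *Nonlinear generalised functions on manifolds*, arXiv:1910.03411.
- [SV] R. Steinbauer, J. A. Vickers, *On the Geroch-Traschen class of metrics*, arXiv:0811.1376.
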